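\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bott}{Bott's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sch}{\mathbb S}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
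\DeclareMathOperator{\length}{length}

\begin{document}

\title[The signature of the stabilization]{Durfee's conjecture and the signature of the stabilization of determinantal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Durfee's conjecture $\sigma\le 0$ for the stabilization of every isolated determinantal surface singularity, for matrices of any size and minors of any order. Symmetric and skew-symmetric matrices are treated as well. In particular the conjecture holds for all normal surface singularities in $\C^4$. The first part of the paper studies a Cohen--Macaulay module on the generic determinantal variety. The second part combines this module with the local Euler obstruction to bound the signature. The bound is an equality for all matrices of linear forms. It implies that the Euler characteristic of the stabilization is greater than $3p_g$, and the constant $3$ is optimal.
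\end{abstract}

\maketitle

\section*{Introduction}

For a determinantal singularity, the role of the Milnor fiber is played by the stabilization, which is obtained by perturbing the defining matrix \cite{EG}. Its Euler characteristic was related to polar multiplicities by Pereira and Ruas \cite{PR} and by Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{NOT}. In \cite{GGR}, Gaffney, Grulha and Ruas computed the local Euler obstruction of the generic determinantal varieties and used it to find this Euler characteristic for the singularities that they call good approximations. They asked which other properties are inherited from the generic variety.

In dimension two the stabilization is a $4$-manifold, and the next invariant after the Euler characteristic is its signature $\sigma$. In 1978 Durfee \cite{Du} conjectured that $\sigma\le0$ for every smoothing of a normal surface singularity. This is known as his negativity conjecture, or weak inequality. Some hypothesis is needed, since Wahl \cite[p.\ 240]{Wa} found a singularity of multiplicity $12$ having a smoothing with $\sigma=1$.

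Koll\'ar and N\'emethi \cite{KN} proved the conjecture for hypersurfaces, and for Gorenstein singularities whose resolution has a unimodular intersection form. Durfee also proposed the stronger inequality $6p_g\le\mu$ for complete intersections, where $p_g$ is the geometric genus and $\mu$ the Milnor number. It fails in higher codimension \cite{KeN}. Hypersurfaces and complete intersections are the subject of several preprints of 2026; see Tang \cite{Ta} and the account in \cite[\S1.2]{LYZ}. All these classes are Gorenstein, while most determinantal surfaces are not. To our knowledge the negativity conjecture was open already for surfaces in $\C^4$.

We prove it for all determinantal smoothings of isolated determinantal surface singularities. More precisely, Theorem \ref{main} states that
\[
\sigma\ \le\ -\lambda-\frac{b_1(L)+s-1}{2}.
\]
Here $L$ is the link and $s$ is the number of curves in the minimal resolution. The integer $\lambda\ge0$ counts the points of the stabilization at which the kernel and the image of the matrix satisfy a Schubert condition. No genericity is required of the matrix. For linear sections of the generic determinantal variety the bound is an equality (Proposition \ref{sharp}), so an identity satisfied by the generic variety persists as an inequality on all its two-dimensional pullbacks.

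It follows that Durfee's conjecture holds for every smoothing of every normal surface singularity in $\C^4$ (Corollary \ref{C4}). It also follows that $\mu\ge3p_g+\lambda$ for determinantal surfaces (Corollary \ref{three}), where $3$ cannot be replaced by a larger constant (Example \ref{white}). Complete intersections appear as the case of rank zero, and for them we claim no novelty.

The first section is about the generic determinantal variety. We consider a vector bundle whose Chern character is governed by the normal bundle, and we show that it extends to a maximal Cohen--Macaulay module. The method is the geometric technique of Kempf, Lascoux and Weyman \cite{We}. Special cases of these bundles are known as Ulrich modules: see Eisenbud and Schreyer \cite{ES} for Veronese varieties, and Bruns, R\"omer and Wiebe \cite{BRW} for modules of rank one on determinantal rings.

The second section contains the proof of the inequality. Following Laufer \cite{La} and Wahl \cite{Wa}, we compare a smoothing and a resolution inside a projective family. This gives two estimates. One comes from the Nash bundle and the local Euler obstruction, and the other from the Riemann--Roch theorem for the module of the first section. A Chern number of the normal bundle, whose sign we cannot control, occurs in both with opposite signs and cancels in the sum. In the second estimate we twist by a cycle which is short in its class modulo $2$, an idea that we take from \cite{KN}. Here such a cycle is found by averaging over signs. The facts that we use about Schur functors are recalled in the Appendix.

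\section{A Cohen--Macaulay module on generic determinantal varieties}

We treat three kinds of matrices together.

\begin{definition}
Let $V$ be one of the following spaces of matrices, and let $r\ge0$.
\begin{enumerate}
\item[(G)] $V=\Hom(\C^m,\C^n)$, with $a=m-r\ge1$ and $b=n-r\ge1$.
\item[(S)] The symmetric $m\times m$ matrices, with $a=m-r\ge2$.
\item[(A)] The skew-symmetric $m\times m$ matrices, with $r$ even and $a=m-r\ge2$.
\end{enumerate}
The \emph{generic determinantal variety} $\Sigma\subset V$ is the set of matrices of rank at most $r$. We write $\Sigma^\circ$ for the set of matrices of rank exactly $r$.
\end{definition}

\begin{remark}\label{facts}
We use the following standard properties \cite{BV,We}.
\begin{enumerate}
\item $\Sigma$ is an irreducible Cohen--Macaulay variety. Its ideal is generated by the minors of order $r+1$, or in case (A) by the Pfaffians of order $r+2$.
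\item Its codimension $c$ is $ab$, $\binom{a+1}2$ or $\binom a2$, respectively.
\item $\Sigma^\circ$ is smooth, and its complement has codimension at least $3$ in $\Sigma$. At a point of this complement, all the equations of $\Sigma$ have zero differential.
\end{enumerate}
\end{remark}

In case (G) put $\GG=\Gr(a,\C^m)\times\Gr(r,\C^n)$. Let $\cK\subset\OO^m$ and $\cI\subset\OO^n$ be the tautological subbundles, with quotients $\cR$ and $\cC$. In cases (S) and (A) put $\GG=\Gr(a,\C^m)$, and define $\cK$ and $\cR$ in the same way. Taking the kernel of a matrix, and in case (G) also its image, gives a smooth map $\Sigma^\circ\to\GG$. We denote a bundle on $\GG$ and its pullbacks by the same letter.

\begin{definition}
The bundles $U$, $N$ and $E$ on $\GG$ are given by the following table, where $\Sch_\alpha$ is the Schur functor and $\Lambda^\bullet$ is the full exterior algebra.
\[
\renewcommand{\arraystretch}{1.3}
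\begin{array}{c|c|c|c}
 & U & N & E\\ \hline
\text{(G)} & \cR^*\otimes\cI & \cK^*\otimes\cC & \Lambda^\bullet(\cK^*\otimes\cC^*)\otimes(\det\cC)^{a}\\
\text{(S)} & \Sym^2\cR^* & \Sym^2\cK^* & \Sch_{(a,a-1,\dots,1)}\cK^*\\
\text{(A)} & \Lambda^2\cR^* & \Lambda^2\cK^* & \Sch_{(a-1,\dots,1,0)}\cK^*
\end{array}
\]
\end{definition}

The bundle $U$ is a subbundle of $V\otimes\OO$. Its total space $\widehat\Sigma$ gives a projective resolution $\pi\colon\widehat\Sigma\to\Sigma$, which is an isomorphism over $\Sigma^\circ$. The bundle $N$ is a quotient of $V\otimes\OO$, and its pullback to $\Sigma^\circ$ is the normal bundle of $\Sigma^\circ$ in $V$.

Let $x_1,\dots,x_a$ be the Chern roots of $\cK^*$, and in case (G) let $y_1,\dots,y_b$ be those of $\cC$. The Chern roots of $N$ are the sums $u+v$, where $(u,v)$ runs over all the pairs $(x_i,y_j)$ in case (G), the pairs $(x_i,x_j)$ with $i\le j$ in case (S), and those with $i<j$ in case (A). Put
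\[
\gamma=\sum_{(u,v)}uv\in H^4(\GG).
\]
In the three cases $\gamma$ equals $c_1(\cK^*)c_1(\cC)$, $c_2(\cR)$ and $c_2(\cK^*)$, respectively. For any vector bundle we write
\[
p=c_1^2-2c_2=2\ch_2 .
\]

\begin{lemma}\label{character}
We have $E^*\otimes\det N\cong E$. Modulo classes of codimension at least three,
\[
\ch(E)=\rk(E)\,e^{c_1(N)/2}\Big(1+\frac{p(N)-4\gamma}{8}\Big).
\]
\end{lemma}

\begin{proof}
The character of the representation defining $E$ is a constant multiple of $\prod(e^u+e^v)$. In case (G) this is immediate. In the other cases it follows from the identity $s_{(a-1,\dots,0)}(t)=\prod_{i<j}(t_i+t_j)$ for the Schur polynomial. The first assertion follows from $(e^{-u}+e^{-v})e^{u+v}=e^u+e^v$. For the second one, use
\[
e^u+e^v=2e^{(u+v)/2}\Big(1+\frac{(u-v)^2}{8}+\cdots\Big)
\]
and $(u-v)^2=(u+v)^2-4uv$.
\end{proof}

\begin{lemma}\label{vanishing}
For $i>0$ we have $H^i(\widehat\Sigma,E)=0$ and $H^i(\widehat\Sigma,E^*\otimes\omega_{\widehat\Sigma})=0$.
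\end{lemma}

\begin{proof}
If $r=0$ then $\widehat\Sigma$ is a point, so assume $r>0$. We use the notation of the Appendix. The cohomology on $\widehat\Sigma$ of a bundle pulled back from $\GG$ is the cohomology on $\GG$ of its tensor product with $\Sym U^*$. The summands of $\Sym U^*$ are $\Sch_\beta\cR\otimes\Sch_\beta\cI^*$ in case (G), and $\Sch_\beta\cR$ in the other cases. Here $\beta=(\beta_1,\dots,\beta_r)$ is a partition, with even rows in case (S) and even columns in case (A).

In case (G), $E$ is the sum of the bundles $\Sch_\alpha\cK^*\otimes\Sch_\eta\cC$, where $\alpha$ is a partition with at most $a$ rows and $b$ columns, and $\eta_j=a-\alpha'_{b+1-j}$. Thus in all cases the summands of $E$ are given by partitions, and Bott's Theorem gives the first vanishing.

The canonical bundle $\omega_{\widehat\Sigma}=\omega_\GG\otimes\det U^*$ is, respectively,
\[
(\det\cK^*)^{-a}\otimes(\det\cC)^{-b},\qquad(\det\cK^*)^{1-a},\qquad(\det\cK^*)^{-1-a}.
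\]
Consider a summand of $E^*\otimes\omega_{\widehat\Sigma}\otimes\Sym U^*$ which has some nonzero cohomology. We show that it falls under part (2) of Bott's Theorem. The sets of weights below are computed with \eqref{dualweight}.

\medskip\noindent\textbf{Case (G).} On the two Grassmannians, the summand of $E^*\otimes\omega_{\widehat\Sigma}$ has the sets $-1-\ell(\alpha)$ and $-1-\ell(\eta)$. By part (1) and the K\"unneth formula, $\ell(\beta)$ is disjoint from both $\ell(\alpha)$ and $\ell(\eta)$. By \eqref{complement} their union is $\{0,\dots,a+b-1\}$. Hence all the elements of $\ell(\beta)$ are at least $a+b$, and part (2) applies on both factors.

\medskip\noindent\textbf{Case (S).} The set of $E^*\otimes\omega_{\widehat\Sigma}$ is $-1-\{0,2,\dots,2a-2\}$. The least element of $\ell(\beta)$ is $\beta_r$, which is even. By part (1) we get $\beta_r\ge2a$, and part (2) applies.

\medskip\noindent\textbf{Case (A).} The set of $E^*\otimes\omega_{\widehat\Sigma}$ is $-1-\{1,3,\dots,2a-1\}$. As $r$ is even, $\beta_{r-1}=\beta_r$, so $\ell(\beta)$ contains $\beta_r$ and $\beta_r+1$. One of these is odd. By part (1) we get $\beta_r\ge2a$, and part (2) applies.
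\end{proof}

\begin{proposition}\label{MCM}
The sheaf $M=\pi_*E$ is a maximal Cohen--Macaulay module on $\Sigma$, and its restriction to $\Sigma^\circ$ is $E$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is affine, Lemma \ref{vanishing} says that $E$ and $E^*\otimes\omega_{\widehat\Sigma}$ have no higher direct images. By Grothendieck duality,
\[
R\mathcal Hom(M,\omega_\Sigma)=R\pi_*(E^*\otimes\omega_{\widehat\Sigma})
\]
is concentrated in degree zero. This is equivalent to $M$ being maximal Cohen--Macaulay. The last assertion holds because $\pi$ is an isomorphism over $\Sigma^\circ$.
\end{proof}

\section{The signature of the stabilization of a determinantal surface}

From now on $q=c+2$.

\begin{definition}
Let $F\colon(\C^q,0)\to(V,0)$ be an analytic germ which is transverse to the rank stratification outside the origin. We call $X=F^{-1}(\Sigma)$ an \emph{isolated determinantal surface singularity}. Its \emph{stabilization} is $\widetilde X=\widetilde F^{-1}(\Sigma)\cap B_\varepsilon$, where $B_\varepsilon$ is a small closed ball and $\widetilde F$ is a sufficiently small perturbation of $F$ which is transverse to the rank stratification.
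\end{definition}

In case (G) these are the essentially isolated determinantal singularities (EIDS) of \cite{EG,GGR} which have dimension two. By Remark \ref{facts}, the strata of rank less than $r$ have codimension greater than $q$. By the same remark, the transversality condition says exactly that the space defined by the minors, or by the Pfaffians, is smooth of dimension two outside the origin. So $X$ is normal, and the stabilizations are exactly the Milnor fibers of the smoothings of $X$ obtained by deforming the matrix. We exclude the case in which $X$ is smooth, which can only occur for $r=0$.

Two germs $F$ are \emph{equivalent} if they differ by a change of coordinates in $\C^q$ and by multiplication on both sides by invertible matrices of functions. In cases (S) and (A) these two matrices are transposes of each other. The rank strata are the orbits of the constant matrices, and transversality outside the origin implies that $F$ is \emph{finitely determined}: it is equivalent to every germ with the same jet of sufficiently high order \cite{BK,FZ}. The oriented manifold $\widetilde X$ depends only on the equivalence class of $F$, because the non-transverse members of an unfolding form an analytic subset of its base, which has connected complement.

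Let $L$ be the link of $X$, let $p_g$ be its geometric genus, and let $s\ge1$ be the number of exceptional curves of its minimal resolution. Let $(\mu_+,\mu_0,\mu_-)$ be the inertia indices of the intersection form on $H_2(\widetilde X)$. We put $\mu=\mu_++\mu_0+\mu_-$ and $\sigma=\mu_+-\mu_-$. For any smoothing of a normal surface singularity one has \cite{Du,GrS,St}
\begin{equation}\label{durfee}
\chi(\widetilde X)=1+\mu,\qquad\mu_0=b_1(L),\qquad\mu_0+\mu_+=2p_g .
\end{equation}

We now define the number $\lambda$. The class $\gamma$ is zero if $r=0$, and also in case (S) with $r=1$. In these cases we put $\lambda=0$. In all other cases $\gamma$ is the class of a Schubert variety $\Omega\subset\GG$ of codimension two:
\begin{enumerate}
\item[(G)] $\cK$ meets a fixed $r$-plane, and $\cI$ meets a fixed $b$-plane, nontrivially;
\item[(S)] $\cK$ meets a fixed $(r-1)$-plane nontrivially;
\item[(A)] $\cK$ meets a fixed $(r+1)$-plane in dimension at least two.
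\end{enumerate}
Let $\Sigma_\Omega=\pi(U|_\Omega)$. It is a closed irreducible cone of codimension $q$ in $V$, and $\Sigma_\Omega\cap\Sigma^\circ$ is the inverse image of $\Omega$.

The limits at the origin of the map $X\setminus\{0\}\to\GG$ form a set of dimension at most one. A general translate of $\Omega$ misses this set \cite{Kl}, and then $F^{-1}(\Sigma_\Omega)=\{0\}$ as a germ.

\begin{definition}
For such a translate, $\lambda=F(\C^q)\cdot\Sigma_\Omega$ is the intersection multiplicity at the origin of the graph of $F$ with $\C^q\times\Sigma_\Omega$.
\end{definition}

\begin{remark}\label{lambda}
The admissible translates form a connected family, so by conservation of number $\lambda$ does not depend on the choice. It is also invariant under equivalence. This is clear for coordinate changes and for constant matrices. If $P(0)$ and $Q(0)$ are identity matrices, then the set of limits is constant in the family $P(\tau x)F(x)Q(\tau x)$, and conservation of number applies again. Finally, an intersection multiplicity is at least the product of the multiplicities \cite[Cor.\ 12.4]{Fu}. Hence
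\[
\lambda\ge\deg\Sigma_\Omega\ge1\qquad\text{whenever }\gamma\ne0 .
\]
\end{remark}

The first step is to place $X$ and $\widetilde X$ in a projective family. We identify $\C^q$ with the chart $z_0\neq0$ of $\PP^q$.

\begin{lemma}\label{global}
After replacing $F$ by an equivalent germ, there are a matrix $\Phi$ of forms of some degree $d$ on $\PP^q$, with germ $F$ at $0$, and a matrix $G\in V$ with the following properties. The matrix $\Phi$ is transverse to the rank stratification outside $0$, and $\Phi_t=\Phi-tz_0^dG$ is transverse to it everywhere for small $t\ne0$.
\end{lemma}

\begin{proof}
Choose $d$ such that $F$ is determined by its $(d-1)$-jet. Homogenize this jet in degree $d$, and add a general $V$-valued form of degree $d$ in $z_1,\dots,z_q$. These forms generate $V\otimes\OO(d)$ outside $0$, so the sum $\Phi$ is transverse there by the Bertini--Sard theorem. By the same theorem, the matrices $G$ for which $\Phi-z_0^dG$ is not transverse on $\C^q$ lie in a proper algebraic subset of $V$. A general line through the origin meets this subset in finitely many points. Outside a ball about $0$, transversality persists for small $t$ by compactness.
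\end{proof}

Let $Y_t=\Phi_t^{-1}(\Sigma)$ and $Y=Y_0$. The projective surface $Y$ is smooth outside $0$, where its germ is $X$. For small $t\ne0$ the surface $Y_t$ is smooth and $Y_t\cap B_\varepsilon=\widetilde X$. The rank of the matrix is exactly $r$ on $Y_t$ and on $Y\setminus\{0\}$, so both of them map to $\GG$.

Choose a resolution $\rho\colon S\to Y$, an isomorphism outside $0$, which dominates the blow-up of $0$ and the Nash transformation of $Y$, and on which the map to $\GG$ is a morphism. Let $D=\rho^{-1}(0)$, and let $\bar s$ be its number of components. By a \emph{cycle} we mean an integral combination of these components. We use the following objects on $S$.
\begin{itemize}
\item $K$ is the canonical class and $h$ is the hyperplane class.
\item $Z$ is the cycle of the maximal ideal, so that $\mathfrak m_0\OO_S=\OO_S(-Z)$.
\item $T\subset\rho^*T_{\PP^q}$ is the pullback of the Nash bundle.
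\item $\Delta$ is the divisor of the determinant of $T_S\to T$. It is a cycle, and $c_1(T)=\Delta-K$.
\end{itemize}
Near $D$, the forms $dz_i\wedge dz_j$ generate $\omega_S(-\Delta)$. If a component of $D$ has coefficient $k\ge1$ in $Z$, then these forms vanish along it to order at least $2k-1\ge k$. Therefore
\begin{equation}\label{DeltaZ}
\Delta\ge Z .
\end{equation}

On $Y_t$, with $t\ne0$, the letters $T$, $K$ and $h$ denote the tangent bundle, the canonical class and the hyperplane class. If an expression $\xi$ defines a class of codimension two on both $Y_t$ and $S$, we put
\[
\langle\xi\rangle=\int_{Y_t}\xi-\int_S\xi .
\]

\begin{lemma}\label{compare}
We have
\[
\sigma(Y_t)-\sigma(S)=\sigma+\bar s,\qquad\langle h^2\rangle=\langle h\,c_1(N)\rangle=0,\qquad\langle\gamma\rangle=\lambda .
\]
\end{lemma}

\begin{proof}
The parts of $Y_t$ and $S$ outside $B_\varepsilon$ are diffeomorphic. The remaining parts are $\widetilde X$ and a neighborhood of $D$, whose intersection form is negative definite of rank $\bar s$. The first formula follows from Novikov additivity.

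A general hyperplane misses $0$ and cuts the surfaces $Y_t$, including $Y_0$, in a smooth family of curves. The degrees of $h$ and $N$ are constant in this family, which gives the second formula.

For the third one we may assume $\gamma\ne0$. The inverse image in $S$ of a general translate of $\Omega$ is finite and disjoint from $D$, and we may assume that it lies outside $B_\varepsilon$. For small $t$, the part of the inverse image in $Y_t$ which lies outside $B_\varepsilon$ has the same degree. The part inside $B_\varepsilon$ is $(F-tG)^{-1}(\Sigma_\Omega)$, and its degree is $\lambda$ by conservation of number.
\end{proof}

The next lemma expresses the signature through the Nash bundle. It uses two results on the local Euler obstruction. By MacPherson's theorem \cite{M}, the degree of the top Chern class of the Nash bundle of a compact variety is its Euler characteristic weighted by the Euler obstruction. By the formula of Gonzalez-Sprinberg and Verdier \cite{GS}, $\Eu_0(X)$ is the degree of the cap product of $c(T)$ with the Segre class of the fiber over $0$. Segre classes are birational invariants, so we may compute on $S$, where this class is $Z-Z^2$. Thus
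\begin{equation}\label{Eu}
\int_Sc_2(T)=\chi(Y)-1+\Eu_0(X),\qquad\Eu_0(X)=(\Delta-K-Z)\cdot Z .
\end{equation}

\begin{lemma}\label{nash}
We have
\[
\langle p(T)\rangle=3\sigma+\bar s-2+2b_1(L)+2\Eu_0(X)+2K\cdot\Delta-\Delta^2 .
\]
\end{lemma}

\begin{proof}
The signature theorem gives $\int_{Y_t}p(T)=3\sigma(Y_t)$ and $K^2-2\chi(S)=3\sigma(S)$. Since $\chi(Y)-1=\chi(S)-\chi(D)$, it follows from \eqref{Eu} that
\[
\int_Sp(T)=3\sigma(S)-2K\cdot\Delta+\Delta^2+2\chi(D)-2\Eu_0(X).
\]
The curve $D$ is connected, and $b_1(D)=b_1(L)$ because its intersection form is nondegenerate. So $\chi(D)=1-b_1(L)+\bar s$. Now subtract and use Lemma \ref{compare}.
\end{proof}

We next compare the Nash bundle of $X$ with the normal bundle of the generic determinantal variety.

\begin{lemma}\label{normal}
Put $\kappa=q+1-cd$. On $Y_t$ we have $c_1(N)=K+\kappa h$. On $S$ there are cycles $e_1,\dots,e_w$ such that
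\[
c_1(N)=K-\Delta+\sum_ke_k+\kappa h,
\qquad
\langle p(N)\rangle\le-\langle p(T)\rangle+\sum_ke_k^2 .
\]
\end{lemma}

\begin{proof}
On $Y_t$ the normal bundle in $\PP^q$ is $N(d)$, so that $[N(d)]=[T_{\PP^q}]-[T]$.

On $S$, compose the derivative of $\Phi$ with the projection $V\otimes\OO\to N$. As $\Phi$ itself projects to zero, we get a well defined map $\rho^*T_{\PP^q}\to N(d)$. Outside $D$ it is surjective with kernel $T$, by transversality. Since $T$ is a subbundle, we obtain an exact sequence
\[
0\longrightarrow T\longrightarrow\rho^*T_{\PP^q}\longrightarrow N(d)\longrightarrow\mathcal Q\longrightarrow0,
\]
where $\mathcal Q$ is supported on $D$.

The bundle $\OO(d)$ is trivial near $D$, so $\mathcal Q$ is a quotient of $V\otimes\OO_S$. A complete flag in $V$ therefore induces a filtration of $\mathcal Q$ with cyclic quotients $\OO_S/\mathfrak a_k$, for $k=1,\dots,w=\dim V$. As $S$ is a smooth surface, $\mathfrak a_k$ has finite colength $l_k\ge0$ in $\OO_S(-e_k)$ for some cycle $e_k$. Hence
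\[
\ch(\mathcal Q)=\sum_k\Big(e_k-\frac{e_k^2}{2}+l_k[\mathrm{pt}]\Big).
\]
The terms of codimension one give the formula for $c_1(N)$. By Lemma \ref{compare} we have $\langle p(N(d))\rangle=\langle p(N)\rangle$ and $\langle p(T_{\PP^q})\rangle=0$. So the terms of codimension two give
\[
\langle p(N)\rangle=-\langle p(T)\rangle+\sum_ke_k^2-2\sum_kl_k .\qedhere
\]
\end{proof}

The last two lemmas bound $3\sigma$ from above in terms of $-\langle p(N)\rangle$. The module of Section 1 gives a bound in which $\langle p(N)\rangle$ has the opposite sign.

\begin{proposition}\label{RR}
For every cycle $A$ which is congruent to $\Delta+\sum e_k$ modulo $2$,
\[
\sigma+\bar s\le\langle p(N)\rangle-4\lambda-A^2 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the total space of the family $Y_t$ over a small disc. On the chart $z_0\ne0$, pull back the module $M$ of Proposition \ref{MCM} by $(z,t)\mapsto F(z)-tG$. Outside the point $(0,0)$ this pullback agrees with the bundle $E$, so the two glue to a coherent sheaf $\cE$ on $\mathcal Y$.

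Over the polynomial ring of $V$, the module $M$ has a free resolution of length $c$. The pullback of such a resolution remains exact when the support still has grade $c$ \cite[Theo.\ 3.5]{BV}. This is the case here, since $\mathcal Y$ has codimension $c$ in a smooth space. Hence $\cE$ is Cohen--Macaulay of dimension three. It follows that $\cE$ is flat over the disc, and that its restriction $\cE_0$ to $Y$ has depth two at $0$. Thus $\chi(Y,\cE_0)=\chi(Y_t,E)$, and $\cE_0$ is the direct image of $E$ from $Y\setminus\{0\}$.

Define a cycle $B$ by $A=2B-\Delta+\sum e_k$. The sheaf $\rho_*E(B)$ is torsion free and equals $E$ outside $0$. So it is a subsheaf of $\cE_0$ of finite colength, and
\begin{equation}\label{lengths}
\chi(Y_t,E)-\chi(S,E(B))=\length\big(\cE_0/\rho_*E(B)\big)+\length R^1\rho_*E(B)\ \ge\ 0 .
\end{equation}

On a smooth projective surface the Todd class is $e^{-K/2}(1-p_1/24)$, where the Pontryagin class $p_1$ integrates to three times the signature. By Riemann--Roch and Lemma \ref{character},
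\[
\frac{8\,\chi(S,E(B))}{\rk E}=(c_1(N)+2B-K)^2+\int_S(p(N)-4\gamma)-\sigma(S).
\]
By Lemma \ref{normal}, the first term on the right is $(A+\kappa h)^2=A^2+\kappa^2h^2$. In the same way,
\[
\frac{8\,\chi(Y_t,E)}{\rk E}=\kappa^2h^2+\int_{Y_t}(p(N)-4\gamma)-\sigma(Y_t).
\]
Subtracting, and using \eqref{lengths} and Lemma \ref{compare}, we get the result.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be an isolated determinantal surface singularity of type {\rm(G)}, {\rm(S)} or {\rm(A)}. Then the signature of its stabilization satisfies
\[
\sigma\ \le\ -\lambda-\frac{b_1(L)+s-1}{2}.
\]
In particular $\sigma\le0$. If $r\ge1$ in case {\rm(G)}, or $r\ge2$ in cases {\rm(S)} and {\rm(A)}, then $\sigma\le-\deg\Sigma_\Omega<0$.
\end{theorem}

\begin{proof}
Let $S_0$ be the minimal resolution of the normalized blow-up of $Y$ at $0$, and let $s_0$ be the number of its curves over $0$. Then $s_0\ge s$, and $S\to S_0$ is a sequence of $\bar s-s_0$ blow-ups of points. Let $J$ be its relative canonical cycle. The cycle $Z$ is the pullback of a cycle $Z_0$ on $S_0$. Hence
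\begin{equation}\label{J}
J\cdot Z=0,\qquad\bar s+J^2=s_0 .
\end{equation}

We claim that $K_{S_0}-Z_0$ has nonnegative degree on every curve $C\subset S_0$ over $0$. We have $-Z_0\cdot C\ge0$, with equality only if $C$ is contracted in the normalized blow-up. If $K_{S_0}\cdot C<0$, then $C$ is a $(-1)$-curve, so $K_{S_0}\cdot C=-1$. By minimality it is not contracted, and so $-Z_0\cdot C\ge1$. This proves the claim. The pullback of $K_{S_0}-Z_0$ to $S$ is $K-J-Z$, so \eqref{DeltaZ} gives
\begin{equation}\label{nef}
(K-J-Z)\cdot(\Delta-Z)\ge0 .
\end{equation}

For every choice of signs, Proposition \ref{RR} applies to the cycle
\[
A=(\Delta-2Z-J)\pm J\pm e_1\pm\dots\pm e_w .
\]
When we take the mean of $A^2$ over all these choices, the mixed products cancel. Therefore
\[
\sigma+\bar s\le\langle p(N)\rangle-4\lambda-(\Delta-2Z-J)^2-J^2-\sum_ke_k^2 .
\]
By Lemma \ref{normal}, we can replace $\langle p(N)\rangle-\sum e_k^2$ by $-\langle p(T)\rangle$. Lemma \ref{nash} then gives
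\begin{multline*}
4\sigma+4\lambda+2b_1(L)-2\\
\le-2\bar s-2\Eu_0(X)-2K\cdot\Delta+\Delta^2-(\Delta-2Z-J)^2-J^2 .
\end{multline*}
Substitute $\Eu_0(X)=(\Delta-K-Z)\cdot Z$ and expand, using $J\cdot Z=0$. The right hand side becomes
\begin{multline*}
-2\bar s-2J^2-2K\cdot\Delta+2K\cdot Z+2J\cdot\Delta+2Z\cdot\Delta-2Z^2\\
=-2(\bar s+J^2)-2(K-J-Z)\cdot(\Delta-Z).
\end{multline*}
By \eqref{J} and \eqref{nef}, this is at most $-2s_0\le-2s$. Dividing by $4$ we obtain the inequality. The last assertion follows from Remark \ref{lambda}.
\end{proof}

The theorem concerns the smoothings which come from deforming the matrix. In codimension two there are no others.

\begin{corollary}\label{C4}
Let $(X,0)\subset(\C^4,0)$ be any normal surface singularity. Then the Milnor fiber of every smoothing of $X$ has $\sigma\le0$. If $X$ is not a complete intersection, then
\[
\sigma\le-\frac{b_1(L)+s+1}{2}<0 .
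\]
\end{corollary}

\begin{proof}
A normal surface is Cohen--Macaulay. By the Hilbert--Burch theorem, the ideal of $X$ is generated by the maximal minors of an $(r+2)\times(r+1)$ matrix vanishing at $0$, and $r\ge1$ if $X$ is not a complete intersection. Every deformation of $X$ is obtained by deforming this matrix \cite{Sc}. So Theorem \ref{main} applies in case (G), with $a=1$ and $b=2$.
\end{proof}

The theorem also gives a lower bound for the Euler characteristic of the stabilization, with a constant that does not depend on the type of the matrix.

\begin{corollary}\label{three}
For every isolated determinantal surface singularity,
\[
\mu\ \ge\ 4p_g-\frac{b_1(L)}2+\lambda+\frac{s-1}2\ \ge\ 3p_g+\lambda+\frac{s-1}2 .
\]
In particular $\chi(\widetilde X)>3p_g$. If the link is a rational homology sphere, then $\chi(\widetilde X)>4p_g$.
\end{corollary}

\begin{proof}
By \eqref{durfee} we have $\sigma=4p_g-b_1(L)-\mu$ and $b_1(L)\le2p_g$. Now apply Theorem \ref{main}.
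\end{proof}

The next result shows that the inequality is sharp for every type with $r\ge1$. Note that a general linear map $\C^q\to V$ is transverse to the rank stratification outside the origin.

\begin{proposition}\label{sharp}
If $r\ge1$ and $F$ is linear, then equality holds in the inequality of Theorem \ref{main}.
\end{proposition}

\begin{proof}
Here $X$ is the cone over a smooth curve. The tangent plane, the kernel and the image are constant along the rays. So we can take for $S$ the blow-up of the vertex, and $D$ is this curve. Then
\[
Z=\Delta=D,\qquad J=0,\qquad\bar s=s_0=s=1 .
\]
The derivative of $F$ is constant, so its projection to $N$ remains surjective along $D$. Thus $\mathcal Q=0$, and Lemma \ref{normal} is an equality with all $e_k=0$. Also \eqref{nef} is an equality. The only cycle used in the proof of the theorem is $A=-D$, which corresponds to $B=0$. It remains to see that both lengths in \eqref{lengths} vanish for $B=0$. This is a local question, so we may work on the cone.

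The blow-up of the cone maps to $\widehat\Sigma$. Hence the sections of $M$, which generate $\cE_0$, pull back to sections of $E$ on the blow-up, and $\rho_*E=\cE_0$. In terms of graded modules this reads
\[
\bigoplus_{j\ge0}H^0(D,E(j))=\bigoplus_{j\in\mathbb Z}H^0(D,E(j)),
\]
so $H^0(D,E(j))=0$ for $j<0$. Near $D$ we have $\det N=\det T^*=\omega_S(-D)$, and adjunction gives $\omega_D=(\det N)(-2)$. By Serre duality and Lemma \ref{character}, $H^1(D,E(j))$ is dual to $H^0(D,E(-j-2))$. Therefore $R^1\rho_*E=\bigoplus_{j\ge0}H^1(D,E(j))=0$.
\end{proof}

\begin{remark}
We point out two special cases.
\begin{enumerate}
\item In case (S) with $m=3$ and $r=1$, a general linear $F$ defines the cone over the rational normal quartic. Here $\lambda=b_1(L)=0$ and $s=1$, so $\sigma=0$. This is Pinkham's smoothing with $\mu=0$. Thus the conclusion $\sigma\le0$ cannot be made strict for all types.
\item Equality also occurs for nonlinear matrices. The matrix $\left(\begin{smallmatrix}x&z^k\\z^k&y\end{smallmatrix}\right)$, taken in case (G) with $r=1$, defines the singularity $A_{2k-1}$. It has $\lambda=k$, $b_1(L)=0$, $s=2k-1$ and $\sigma=1-2k$.
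\end{enumerate}
\end{remark}

\begin{exmp}\label{white}
The constant $3$ in Corollary \ref{three} is optimal. Let $X\subset\C^n$ be defined by the maximal minors of a general $n\times3$ matrix of linear forms, with $n\ge3$. By the Eagon--Northcott resolution, its $h$-vector is $\big(1,n-2,\binom{n-1}2\big)$. So $X$ is the cone over a curve of genus $g=\binom{n-1}2$, and $p_g=g$. The interior of $\widetilde X$ is diffeomorphic to the complement of this curve in the surface of $\PP^n$ defined by a general matrix of linear forms of the same size. The kernel map identifies this surface with the blow-up of $\PP^2$ at $\binom{n+1}2$ points. Hence
\[
\mu=\binom{n+1}2+2g=3p_g+2n-1 .
\]
Thus $\mu<4p_g$ for $n\ge7$, and $\mu/p_g$ tends to $3$ as $n$ grows.
\end{exmp}

\section*{Appendix. Schur functors and Bott's theorem}

We collect here the results used in Lemma \ref{vanishing}. The references are \cite[Chap.\ 2 and 4]{We} and \cite[Chap.\ I]{Ma}. The conjugate of a partition $\alpha$ is denoted by $\alpha'$. For vector bundles $W$ and $W'$, the Cauchy formulas are
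\[
\Sym(W\otimes W')=\bigoplus_\beta\Sch_\beta W\otimes\Sch_\beta W',
\qquad
\Lambda^\bullet(W\otimes W')=\bigoplus_\alpha\Sch_\alpha W\otimes\Sch_{\alpha'}W' .
\]
Moreover, $\Sym(\Sym^2W)$ is the sum of the $\Sch_\beta W$ over the partitions with even rows, and $\Sym(\Lambda^2W)$ is the sum over the partitions with even columns.

For a non-increasing sequence of integers $\alpha=(\alpha_1,\dots,\alpha_a)$ we put
\[
\ell(\alpha)=\{\alpha_i+a-i\ :\ 1\le i\le a\}.
\]
If $W$ has rank $a$, then $(\Sch_\alpha W)^*\otimes(\det W)^{-k}=\Sch_{\bar\alpha}W$, where
\begin{equation}\label{dualweight}
\ell(\bar\alpha)=a-1-k-\ell(\alpha).
\end{equation}
If $\alpha$ is a partition with at most $a$ rows and $b$ columns, and $\eta=(\eta_1,\dots,\eta_b)$ is given by $\eta_j=a-\alpha'_{b+1-j}$, then by \cite[I.(1.7)]{Ma}
\begin{equation}\label{complement}
\ell(\alpha)\sqcup\ell(\eta)=\{0,1,\dots,a+b-1\}.
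\end{equation}

\begin{bott}[{\cite[\S4.1]{We}}]
Let $0\to\mathcal S\to\OO^{a+r}\to\mathcal A\to0$ be the tautological sequence on a Grassmannian, with $\mathcal A$ of rank $a$. Let $\alpha\in\mathbb Z^a$ and $\beta\in\mathbb Z^r$ be non-increasing, and consider the bundle $\Sch_\alpha\mathcal A\otimes\Sch_\beta\mathcal S^*$.
\begin{enumerate}
\item If the sets $\ell(\alpha)$ and $-1-\ell(\beta)$ meet, then all its cohomology vanishes.
\item If every element of $\ell(\alpha)$ is greater than every element of $-1-\ell(\beta)$, then its higher cohomology vanishes.
\end{enumerate}
\end{bott}

In Lemma \ref{vanishing} this theorem is applied with $(\mathcal A,\mathcal S^*)=(\cK^*,\cR)$, and on the second factor in case (G) with $(\mathcal A,\mathcal S^*)=(\cC,\cI^*)$.

\begin{thebibliography}{99}

\bibitem{BK} G. Belitskii and D. Kerner, \emph{Finite determinacy of matrices over local rings II}, arXiv:1604.06247.

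\bibitem{BRW} W. Bruns, T. R\"omer and A. Wiebe, \emph{Initial algebras of determinantal rings, Cohen--Macaulay and Ulrich ideals}, Michigan Math. J. 53 (2005), 71--81.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{Du} A. H. Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. 232 (1978), 85--98.

\bibitem{EG} W. Ebeling and S. M. Gusein-Zade, \emph{On indices of $1$-forms on determinantal singularities}, Proc. Steklov Inst. Math. 267 (2009), 113--124.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem{FZ} A. Fr\"uhbis-Kr\"uger and M. Zach, \emph{Determinantal singularities}, arXiv:2106.04855.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

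\bibitem{GGR} T. Gaffney, N. G. Grulha Jr. and M. A. S. Ruas, \emph{The local Euler obstruction and topology of the stabilization of associated determinantal varieties}, arXiv:1611.00749.

\bibitem{GS} G. Gonzalez-Sprinberg, \emph{L'obstruction locale d'Euler et le th\'eor\`eme de MacPherson}, Ast\'erisque 82--83 (1981), 7--32.

\bibitem{GrS} G.-M. Greuel and J. Steenbrink, \emph{On the topology of smoothable singularities}, Proc. Sympos. Pure Math. 40, Part 1 (1983), 535--545.

\bibitem{KeN} D. Kerner and A. N\'emethi, \emph{A counterexample to Durfee's conjecture}, C. R. Math. Acad. Sci. Soc. R. Can. 34 (2012), 50--64.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{KN} J. Koll\'ar and A. N\'emethi, \emph{Durfee's conjecture on the signature of smoothings of surface singularities}, with an appendix by T. de Fernex, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 787--798.

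\bibitem{La} H. B. Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure Math. 30, Part 1 (1977), 45--49.

\bibitem{LYZ} Z. Liu, S. S.-T. Yau and M. Zhang, \emph{The generalized Yau geometric conjecture in higher dimensions}, arXiv:2612.21717.

\bibitem{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{M} R. D. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem{NOT} J. J. Nu\~no-Ballesteros, B. Or\'efice-Okamoto and J. N. Tomazella, \emph{The vanishing Euler characteristic of an isolated determinantal singularity}, Israel J. Math. 197 (2013), 475--495.

\bibitem{PR} M. S. Pereira and M. A. S. Ruas, \emph{Codimension two determinantal varieties with isolated singularities}, Math. Scand. 115 (2014), 161--172.

\bibitem{Sc} M. Schaps, \emph{Deformations of Cohen--Macaulay schemes of codimension $2$ and non-singular deformations of space curves}, Amer. J. Math. 99 (1977), 669--685.

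\bibitem{St} J. H. M. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 513--536.

\bibitem{Ta} Tang, \emph{Durfee inequalities for complete intersections}, preprint, Hexagon 2610.00363 (2026), as cited in \cite{LYZ}.

\bibitem{Wa} J. Wahl, \emph{Smoothings of normal surface singularities}, Topology 20 (1981), 219--246.

\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
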